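\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}\newcommand{\fa}{\mathfrak a}\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}\newcommand{\fu}{\mathfrak u}\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}\newcommand{\bk}{\boldsymbol k}\newcommand{\bl}{\boldsymbol l}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\rU}{\mathrm U}
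\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\DR}{\mathrm{DR}}\newcommand{\vs}{v_{\mathrm{sing}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Denominators of Klingen--Eisenstein series]{Denominators of Hermitian Klingen--Eisenstein series and congruences with cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Outside a small explicit set of primes, we show that the denominators of a Klingen--Eisenstein series on $\rU_{n,n}$ measure exactly its congruences with cusp forms. For the vector-valued series on $\rU_{2,2}$ attached to an elliptic eigenform, we prove that the denominator is an $L$-value. In that case, divisibility of the $L$-value gives a congruence with no hypothesis on Fourier coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A prime dividing the $L$-value in the constant term of an Eisenstein series is expected to make that series congruent to a cusp form. Two things have to be shown, as in the work of Skinner and Urban \cite{SU}. The series must not vanish modulo the prime, and its reduction must lift to a cusp form.

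Let $K$ be an imaginary quadratic field, let $r<n$, and let $\mu>2n$ be even. Let $f$ be a Hecke cusp form of level one on $\rU_{r,r}$ of weight $\det^{\mu/2}\rho_{r,\bk}\boxtimes\det^{\mu/2}\rho_{r,\bl}$, and let $[f]^n_\mu$ be its Klingen--Eisenstein series. Following Katsurada and Mizumoto \cite{KM}, Takeda \cite[Theorem 6.2]{T1} found a cusp form whose Hecke eigenvalues are congruent to those of $[f]^n_\mu$ modulo $\fp$. He assumes that some Fourier coefficient $A$ of $[f]^n_\mu$ satisfies
\begin{equation}\label{eq:T}
v_\fp\bigl(\overline{\mathcal C_{2n,\mu}(f)}\,A\,\overline A\bigr)=-\alpha<0,
\end{equation}
where $\mathcal C_{2n,\mu}(f)$ is a normalized $L$-value. He also imposes conditions on the $L$-values, congruence ideals and Eisenstein lifts of all eigenforms of degree less than $n$. A hypothesis on a Fourier coefficient is still present in the application to Harder's conjecture by Katsurada and Takeda \cite{KT}, where $(n,r)=(2,1)$ and $\bk=\bl$. The paper \cite{T2} gives a way to test it in examples.

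We remove the conditions on other eigenforms in every degree. In the case used in \cite{KT} we also remove the hypothesis on a Fourier coefficient. Write $v(F)$ for the least $\fp$-adic valuation of a Fourier coefficient of $F$, and put
\[
\delta=v([f]^{n-1}_\mu)-v([f]^n_\mu),\qquad [f]^r_\mu=f.
\]

Our first result (Theorem \ref{thm:A}) assumes only that the residue characteristic satisfies
\begin{equation}\label{eq:p}
p\nmid D_K,\qquad p>2n+1,\qquad p\ge 2n+k_1+l_1 .
\end{equation}
It states that \emph{a primitive multiple of $[f]^n_\mu$ is congruent to a cusp form modulo $\fp^\delta$, and modulo no higher power.} The congruence is between Fourier expansions, and it gives congruences of eigenvalues of total depth at least $\delta$. Takeda's hypotheses imply $\delta\ge\alpha$. The bound \eqref{eq:p} does not involve $\mu$.

Our second result (Theorem \ref{thm:B}) computes $\delta$ for $n=2$ and $\bk=\bl=(k,0)$. Let $f$ be an elliptic eigenform of level one and weight $\kappa=\mu+2k$, and put $s=\mu+k-1$. \emph{If $p>\kappa+1$, $p\nmid D_K$, and the residual Galois representation of $f$ is irreducible, then}
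\[
\delta=v_\fp\left(\zeta(3-\mu)\,\frac{L(s,f)\,L(s,f\otimes\chi_K)}{\pi^{2s}\,\Omega^+\Omega^-}\right).
\]
This holds for every even $\mu\ge6$, every $k\ge0$ and every class number, and $f$ may be congruent to other cusp forms.

One would like such a formula for all $n$, $r$, $\bk$ and $\bl$. We do not prove this. Outside the case just described, our criterion is stated in terms of $\delta$ and not of an $L$-value.

Kikuta and Takemori \cite{KiT} deduced congruences from denominators for scalar-valued Siegel modular forms, outside a finite set of primes. For the lifting step we prove a vanishing theorem of the kind obtained by Lan and Suh \cite{LS} for larger primes. For the non-vanishing step we use logarithms of modular units at supersingular points (compare \cite{DHRV}) to write an Eisenstein series of weight two as a combination of Hermitian theta series modulo $\fp$. This reduces the problem to the simultaneous non-vanishing modulo $\fp$ of two twisted critical values of $f$. Non-vanishing for \emph{some} twist goes back to Ash and Stevens \cite{AS}, and twists of prime power conductor were studied by Kim and Sun \cite{KS}. We prove non-vanishing for \emph{all but finitely many} even twists of $3$-power conductor.

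Section 2 recalls Hermitian automorphic forms and their integral models. Section 3 treats the lifting step. Section 4 extracts Fourier coefficients from the pullback formula, and Section 5 contains the non-vanishing results. The main theorems are proved in Section 6, and Section 7 gives examples.

\subsection*{Notation}
The discriminant of $K\subset\C$ is $-D_K$, and $\chi_K$ is its quadratic character. We fix a valuation $v$ of $\overline\Q\subset\C$ extending $v_\fp$, with valuation ring $\cO$ and residue field $\F$. A congruence without modulus is an equality in $\F$, and $a\sim b$ means $a\in\cO^\times b$. We put $q=e^{2\pi i\tau}$ and $T^y=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$.

\section{Hermitian automorphic forms}

\subsection{As functions on unitary groups}
We use the conventions of \cite[\S2]{T1}. Let $G_n=\rU_{n,n}$, with maximal compact subgroup $\mathfrak K=G_n(\widehat\Z)$. Let $\mathcal A_n\supset\mathcal S_n$ be the spaces of holomorphic forms and cusp forms of level $\mathfrak K$ and weight $\rho_n=\det^{\mu/2}\rho_{n,\bk}\boxtimes\det^{\mu/2}\rho_{n,\bl}$. The normalized Fourier coefficients $A_F(g,S)$ lie in a space of bideterminants, whose standard lattice defines their valuation. For a form with algebraic coefficients and level prime to $p$, put
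\[
v(F)=\min_{g,\,S}v(A_F(g,S)),\qquad \vs(F)=\min_{g,\ \det S=0}v(A_F(g,S)),
\]
where $g$ runs over $G_n(\mathbb A_f^p)$. Both are invariant under translation by $G_n(\mathbb A_f^p)$. At level one, the Iwasawa decomposition shows that it suffices to let $g$ run over ideal class representatives, which we choose trivial at $p$. We write $\mathcal A_n(\cO)$ and $\mathcal S_n(\cO)$ for the forms with $v(F)\ge0$.

If $f$ has algebraic coefficients, so does $[f]^n_\mu$ \cite[\S5]{T1}. The Siegel operator sends $[f]^n_\mu$ to $[f]^{n-1}_\mu$, and a singular $S$ is equivalent to some $\mathrm{diag}(0,S')$ under $\GL_n(\cO_{K,(p)})$. Hence
\begin{equation}\label{eq:sing}
\vs([f]^n_\mu)=v([f]^{n-1}_\mu).
\end{equation}

Let $\mathbb T$ be the algebra of $\overline\Q$-linear combinations of spherical Hecke operators that preserve $\mathcal A_n(\cO)$. It contains the integral Hecke algebra of \cite[\S5]{T1}. The space $\mathcal S_n$ has a basis of eigenforms, and $[f]^n_\mu$ is an eigenform. We denote eigenvalues by $\lambda_F(T)\in\cO$.

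\subsection{As sections of vector bundles}
Assume \eqref{eq:p}. Choose a prime $N\ge3$ that splits in $K$ and is a primitive root modulo $p$. Then $\mathfrak K/\mathfrak K(N)=\GL_{2n}(\F_N)$ has order prime to $p$. Let $X/\cO$ be a smooth projective toroidal compactification of the variety of level $\mathfrak K(N)$, which is a union of components of a PEL moduli space. Its relative dimension is $d=n^2$, and its boundary $D$ has simple normal crossings. Put $\Omega=\Omega^1_X(\log D)$. For $s\in\{1,2\}$ put $\bar s=3-s$. We use the following facts from \cite{L1,L2,L3}; see also \cite[\S4]{LS}.

\begin{itemize}
\item[(G1)] The Hodge bundle is $E_1\oplus E_2$, with summands of rank $n$. Put $\omega=\det E_1\otimes\det E_2$. There is an effective divisor $D'$ with support $D$ such that $\omega^t(-D')$ is ample for large $t$.
\item[(G2)] The de Rham bundle is $\cH_1\oplus\cH_2$. Each $\cH_s$ has an integrable logarithmic connection with nilpotent residues, and a Hodge filtration $0\to E_s\to\cH_s\to E_{\bar s}^\vee\to0$. The Kodaira--Spencer map $E_1\otimes E_2\to\Omega$ is an isomorphism.
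\item[(G3)] Put $\mathcal V=S_{\bk}E_1\otimes S_{\bl}E_2\otimes\omega^{\mu/2}$, where $S_{\bk}$ is the Schur functor. Then $H^0(X,\mathcal V)$ consists of the forms of level $\mathfrak K(N)$ with $v(F)\ge0$, and $H^0(X,\mathcal V(-D))$ of the cusp forms among them. The Fourier expansions are the formal expansions above the zero-dimensional cusps.
\end{itemize}
Let $\Fr$ be the absolute Frobenius of $X_\F$. Put $s'=s$ if $p$ splits in $K$, and $s'=\bar s$ otherwise. We also need the conjugate filtration, extended to the boundary as in \cite[\S6]{GK}, and Katz's formula \cite[Theorem 3.2]{Kz} for its $p$-curvature.
\begin{itemize}
\item[(G4)] On $X_\F$ there is a horizontal exact sequence
\[
0\to\Fr^*E_{\overline{s'}}^\vee\to\cH_s\to\Fr^*E_{s'}\to0,
\]
with the canonical connections on the outer terms. Up to sign, the $p$-curvature $\Fr^*\Omega^\vee\to\Hom(\Fr^*E_{s'},\Fr^*E^\vee_{\overline{s'}})$ is the pullback of the Kodaira--Spencer isomorphism.
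\end{itemize}

\section{Lifting of cusp forms}

We keep the assumption \eqref{eq:p}.

\begin{proposition}\label{prop:van}
We have $H^j(X_\F,\mathcal V(-D))=0$ for $j>0$.
\end{proposition}

The proof follows Deligne--Illusie \cite{DI} and Esnault--Viehweg \cite{EV}, except that we split the de Rham complex by central characters. This is similar in spirit to the splitting by the Sen operator of Drinfeld and Bhatt--Lurie.

Write $\F_p^{2n}=W_1\oplus W_2$ with summands of dimension $n$. Put $H=\GL(W_1)\times\GL(W_2)$ and $\fn=\Hom(W_2,W_1)$. A representation $W$ of $H$ gives a bundle $W_{[s]}$ on $X_\F$, by substituting $(E_{\bar s}^\vee,E_s)$ for $(W_1,W_2)$. Let $V$ be the simple $\GL_{2n}$-module of highest weight $\lambda=(k_1,\dots,k_n,-l_n,\dots,-l_1)$, which lies in the lowest alcove. Let $C^\bullet=V\otimes\bigwedge^\bullet\fn^\vee$ be the complex computing $H^i=H^i(\fn,V)$. Then
\begin{equation}\label{eq:top}
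H^d_{[1]}=S_{\bk}E_1\otimes S_{\bl}E_2\otimes\omega^n .
\end{equation}
Let $Z\subset U(\mathrm{Lie}\,H)^H$ be generated by the Capelli elements of the two factors.

\begin{lemma}\label{lem:wt}
If a character of $Z$ occurs in $H^i$, its generalized eigenspace in $C^\bullet$ is a single simple $H$-module, placed in degree $i$.
\end{lemma}
\begin{proof}
Put $\varrho=(2n-1,\dots,0)$. The character of $Z$ on the simple module of highest weight $\nu$ determines the first $n$ and the last $n$ entries of $\nu+\varrho$, as multisets modulo $p$. For a weight $\nu$ of $C^\bullet$, these entries lie in $[-l_1,k_1+2n-1]$, which contains at most $p$ integers. So the character of a composition factor determines its highest weight.

Kostant's theorem holds in the lowest alcove \cite{PT}. Thus the highest weights in $H^i$ have the form $w(\lambda+\varrho)-\varrho$ with $w\in S_{2n}$. Such a weight has multiplicity one in $C^\bullet$. Indeed, $e^\varrho\,\mathrm{ch}\,C^\bullet$ is bounded by the product of the Weyl characters of $\lambda$ and $\varrho$, in which $w(\lambda+\varrho)$ is extremal.
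\end{proof}

\begin{lemma}\label{lem:split}
For each $i$, the object $H^i_{[s']}[-i]$ is a direct summand of $\Fr_*\DR(V(\cH_s))$ in the derived category of $X_\F$. Here $\DR$ is the logarithmic de Rham complex.
\end{lemma}
\begin{proof}
Let $\fq\subset\End(\cH_s)$ be the stabilizer of the filtration (G4), and let $\fu$ be its nilradical. Then $\fq/\fu=\Fr^*\fm$ with $\fm=(\mathrm{Lie}\,H)_{[s']}$. The $p$-curvature of $\cH_s$ is an isomorphism $\psi:\Fr^*\Omega^\vee\to\fu$. Let $\mathcal C$ be the category of $\cO_{X_\F}$-modules with an integrable logarithmic connection and a horizontal action of $\fq$, such that the $p$-curvature along $\xi$ is the action of $\psi(\xi)$. It is closed under tensor products and contains $V(\cH_s)$ and every $\Fr^*W_{[s']}$.

Let $\mathbf D$ be the enveloping algebra of the Lie algebroid $\Omega^\vee$. Then $\mathcal C$ is the category of modules over
\[
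\mathbf A=U(\fq\rtimes\Omega^\vee)/(z_\xi),\qquad z_\xi=\xi^p-\xi^{[p]}-\psi(\xi).
\]
Each $z_\xi$ is central, because $\psi(\xi)$ is horizontal and $\xi^p-\xi^{[p]}$ acts on $\fq$ as $\mathrm{ad}\,\psi(\xi)$. Locally choose a basis $(\xi_a)$ of $\Omega^\vee$, and complete $(\psi(\xi_a))$ to a basis of $\fq$ by elements $y_b$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in the $y_b$ and $z_{\xi_a}$ are a right $\mathbf D$-basis of $U(\fq\rtimes\Omega^\vee)$. Hence $\mathbf A$ is flat over $\mathbf D$, and an injective object $I$ of $\mathcal C$ is injective over $\mathbf D$. By the Spencer resolution, $I^\nabla\to\DR(I)$ is then a quasi-isomorphism.

For $\mathcal M\in\mathcal C$ with injective resolution $I^\bullet$, the complex $R(\mathcal M)=\Fr_*(I^\bullet)^\nabla$ therefore represents $\Fr_*\DR(\mathcal M)$. Horizontal sections are killed by the $p$-curvature, hence by $\fu$. A lift to $\fq$ of a section of $\fm$ is horizontal modulo $\fu$, so it preserves horizontal sections. Thus $R(\mathcal M)$ is a complex of $\fm$-modules, and $Z$ acts on it. Write $R^i$ for its cohomology sheaves. Tensoring with $\Fr^*W_{[s']}$ preserves injectives, so
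\[
R^i(\Fr^*W_{[s']})=W_{[s']}\otimes R^i(\cO_{X_\F})
\]
as $\fm$-modules.

In local bases adapted to (G4), the connection on $\cH_s$ is given by an off-diagonal block $\eta$ of closed one-forms. Its $p$-curvature is $-\Fr^*\mathsf C(\eta)$, where $\mathsf C$ is the Cartier operator. So the entries of $\mathsf C(\eta)$ form a basis of $\Omega$. The connecting maps of (G4) are $\fm$-linear maps
\[
\fn^\vee_{[s']}\otimes R^i(\cO_{X_\F})\to R^{i+1}(\cO_{X_\F}),
\]
given by the product with $\eta$. By the Cartier isomorphism and induction on $i$, they identify $R^i(\cO_{X_\F})$ with $\bigwedge^i\fn^\vee_{[s']}$ as an $\fm$-module.

The filtration of $V(\cH_s)$ induced by (G4) now gives a $Z$-linear spectral sequence converging to $R^\bullet(V(\cH_s))$. Its first page in total degree $i$ is $C^i_{[s']}$. In particular $R(V(\cH_s))$ is quasi-isomorphic to the direct sum of its localizations at finitely many maximal ideals of $Z$. At a maximal ideal occurring in $H^i$, Lemma \ref{lem:wt} leaves one non-zero term on the first page. That term is the corresponding part of $H^i_{[s']}$, in degree $i$.
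\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:van}]
Put $a=\mu/2-n>0$. For a small rational $\epsilon>0$ put
\[
\mathcal N_e=\omega^{ap^e}(-\lceil p^e\epsilon D'\rceil),
\]
so that $\mathcal N_0=\omega^a(-D)$. We prove by descending induction on $e$ that
\begin{equation}\label{eq:ind}
H^j(X_\F,H^i_{[s]}\otimes\mathcal N_e)=0\qquad(i+j>d,\ s=1,2).
\end{equation}
For large $e$ this follows from (G1) and Serre's vanishing theorem.

Assume \eqref{eq:ind} for $e+1$. We have $\mathcal N_{e+1}=(\Fr^*\mathcal N_e)(B)$, where $B$ is supported on $D$ with multiplicities in $[0,p-1]$. Put $\mathcal M=V(\cH_s)\otimes\Fr^*\mathcal N_e$. The graded complex of $\DR(\mathcal M(B))$ for the Hodge filtration is $C^\bullet_{[s]}\otimes\mathcal N_{e+1}$. Hence $\DR(\mathcal M(B))$ has no hypercohomology in degrees above $d$.

The inclusion $\DR(\mathcal M)\subset\DR(\mathcal M(B))$ is a quasi-isomorphism. To see this, raise the multiplicity of one component $\{x=0\}$ from $b-1$ to $b$, where $0<b<p$. On the quotient complex, the Lie derivative along $x\partial_x$ is null-homotopic. It is also invertible, being the sum of $-b$ and a nilpotent residue.

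Since $\Fr_*\DR(\mathcal M)=\Fr_*\DR(V(\cH_s))\otimes\mathcal N_e$, Lemma \ref{lem:split} gives \eqref{eq:ind} for $e$. Finally take $e=0$ and $i=d$, and use \eqref{eq:top}.
\end{proof}

\begin{proposition}\label{prop:lift}
For every $F\in\mathcal A_n(\cO)$ there is $G\in\mathcal S_n(\cO)$ with $v(F-G)\ge\vs(F)$.
\end{proposition}
\begin{proof}
We may assume that $F$ is not cuspidal. Choose $c\in\cO$ with $v(c)=\vs(F)$. Every component of $D$ meets the fibre above a zero-dimensional cusp. There it corresponds to a ray spanned by a non-zero Hermitian matrix $Y\ge0$. Restriction to the component keeps only the Fourier coefficients with $\mathrm{Tr}(SY)=0$, and these $S$ are singular. So $F$ vanishes modulo $c$ on each component of $D$, and defines a section of $\mathcal V(-D)$ over $\cO/c$.

By Proposition \ref{prop:van} and Nakayama's lemma, $H^1(X,\mathcal V(-D))=0$. The section therefore lifts to a cusp form $G'$ of level $\mathfrak K(N)$ with $v(F-G')\ge v(c)$. Let $G$ be the average of $G'$ over $\mathfrak K/\mathfrak K(N)$.
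\end{proof}

\section{Pullback formula}

In Sections 4 and 5, $\mu\ge6$ is even, $k\ge0$, $\kappa=\mu+2k$ and $s=\mu+k-1$. Let $f=\sum a_f(t)q^t\in S_\kappa(\SL_2(\Z))$ be a normalized eigenform. We view it as a form on $\rU_{1,1}$ with $\bk=\bl=(k)$, through $\rU_{1,1}\to\mathrm{PGL}_2$. Let $\bar\rho_f$ be its Galois representation over $\F$. We assume
\begin{equation}\label{eq:pB}
p>\kappa+1,\qquad p\nmid D_K,\qquad \bar\rho_f\text{ is irreducible}.
\end{equation}

\subsection{Periods}
Put $w=\kappa-2$. For a polynomial $P$ of degree at most $w$, put $(P|\sigma)(z)=j(\sigma,z)^wP(\sigma z)$, where $j$ is the usual automorphy factor. For $x,y\in\mathbb P^1(\Q)$ put
\[
\Phi^\pm(x,y;P)=\frac1{\Omega^\pm}\Bigl(\int_x^yf(z)P(z)\,dz\pm\int_{-x}^{-y}f(z)P(-z)\,dz\Bigr).
\]
Then $\Phi^\pm(\sigma x,\sigma y;P)=\Phi^\pm(x,y;P|\sigma)$ for $\sigma\in\SL_2(\Z)$. We choose $\Omega^\pm$ so that the values on integral polynomials lie in $\cO\cap\Q(f)$ and are not all $\equiv0$.

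Let $\chi$ be primitive of conductor $M$ prime to $p$, let $0\le j\le w$, and put $\epsilon=(-1)^j\chi(-1)$. Then
\begin{equation}\label{eq:birch}
\Lambda(j+1,\chi):=\frac{L(j+1,f\otimes\chi)}{\pi^{j+1}\Omega^\epsilon}\sim\sum_{u\bmod M}\bar\chi(u)\,\Phi^\epsilon\bigl(\tfrac uM,\infty;(z-\tfrac uM)^j\bigr).
\end{equation}
We put
\[
\cL(f)=\zeta(3-\mu)\,\Lambda(s,1)\,\Lambda(s,\chi_K).
\]

Under \eqref{eq:pB}, each sign part of the localized cohomology is free of rank one over the Hecke algebra \cite[Theorem 2.1]{FJ}. By Hida's formula \cite{Hi}, $(f,f)/\Omega^+\Omega^-$ then generates the congruence ideal of $f$. Since $f$ is not congruent to the Eisenstein series, it follows that
\begin{equation}\label{eq:hida}
(h,f)\in\Omega^+\Omega^-\cO\qquad\text{for all }h\in M_\kappa(\SL_2(\Z),\cO).
\end{equation}

For $g=\sum a_g(t)q^t$ put $\cD(g)=\sum_{t\ge1}a_f(t)a_g(t)t^{-s}$. For $g\in M_2(\Gamma_0(N))$ put
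\[
\cR(g)=\frac{\zeta^{(N)}(\mu-2)\,\cD(g)}{\pi^{2s-1}\Omega^+\Omega^-},
\]
where $\zeta^{(N)}$ omits the Euler factors at the primes dividing $N$.

\begin{lemma}\label{lem:R}
If $p\nmid N$ and $g$ has coefficients in $\cO$, then $\cR(g)\in\cO$.
\end{lemma}
\begin{proof}
The series $E=\pi^{2-\mu}\zeta^{(N)}(\mu-2)\sum_{\Gamma_\infty\backslash\Gamma_0(N)}j(\sigma,\tau)^{2-\mu}$ has coefficients in $\cO$. So does the Rankin--Cohen bracket $[g,E]_k$. By the $q$-expansion principle, so does its trace $h$ to level one. Unfolding gives
\[
(h,f)=\pm\binom{\mu+k-3}{k}\frac{(\kappa-2)!}{(4\pi)^{\kappa-1}}\,\pi^{2-\mu}\zeta^{(N)}(\mu-2)\,\cD(g).
\]
Now apply \eqref{eq:hida}.
\end{proof}

\subsection{Fourier coefficients}
A \emph{lattice} is a projective $\cO_K$-module with a positive definite Hermitian form whose norms $Q(x)=\langle x,x\rangle$ are integers. After multiplication by units, the Fourier coefficients of a form $F$ of level one are indexed by lattices. The coefficient $A_F(L)$ is a polynomial function of bidegree $(k,k)$ on $L\otimes\mathbb R$. Put
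\[
\theta_L=\sum_\fa\sum_{x\in\fa L}q^{Q(x)/N\fa},
\]
where $\fa$ runs over representatives of the ideal classes, prime to $p$.

Let $a(L)$ be the coefficient of the Siegel Eisenstein series of weight $\mu$ with constant term $1$. Define $a^*$ by $a(L)=\sum_{L'\supset L}a^*(L')$, the sum being over lattices in $L\otimes\Q$. Then $a(\cO_K)=2/\zeta(1-\mu)$. Suppose that $L$ has rank two and represents a unit at every prime. With $N=D_K\det L$, the formulas for primitive Siegel series \cite[\S4.2]{Ka} give
\begin{equation}\label{eq:prim}
a^*(L)=\frac{\pm4N^{\mu-2}}{\zeta(1-\mu)L(2-\mu,\chi_K)}\prod_{t\mid N,\ t\text{ prime}}(1-t^{2-\mu}),
\end{equation}
with a sign independent of $L$.

Let $b(L)$ be the mean of $A_{[f]^2_\mu}(L)$ over the sphere $Q=1$, and define $b^*$ by $b(L)=\sum_{L'\supset L}b^*(L')$. Taking this mean is the operator $\Delta^k/(k!(k+1)!)$, where $\Delta$ is the Laplacian of $L$. Therefore
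\begin{equation}\label{eq:b}
v(b^*(L))\ge v([f]^2_\mu)\qquad\text{if }p\nmid\det L .
\end{equation}

\begin{proposition}\label{prop:coef}
\begin{enumerate}
\item We have $v(\cL(f)[f]^2_\mu)\ge0$.
\item Let $L$ be as in \eqref{eq:prim}, with $p\nmid N$ and $\theta_L\in M_2(\Gamma_0(N))$. Then $\cL(f)b^*(L)=u_N\cR(\theta_L)$, where $u_N\in\cO^\times$ depends on $L$ only through $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
The differential operator of \cite[\S4.1]{T1} is, up to a scalar, the one attached to the zonal harmonic $Q(u)^kQ(x)^kJ\bigl(|\langle u,x\rangle|^2/Q(u)Q(x)\bigr)$ on $\C^\mu\times\C^\mu$, where
\[
J(t)=\sum_{i=0}^k\binom ki\binom{\mu+k-2}{k-i}(t-1)^it^{k-i}.
\]
We use this integral normalization. Both $J(1)=\binom{\mu+k-2}{k}$ and $\int_0^1J(t)\,dt=\frac1{k+1}\binom{\mu+k-3}{k}$ are units.

Let $L$ have rank $n\in\{1,2\}$. On the component $\fa$ of $\rU_{1,1}$, the $L$-th Fourier--Jacobi coefficient of the Siegel Eisenstein series of degree $n+1$ is
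\[
\sum_{L'\supset L}a^*(L')\sum_{\sigma\in\Gamma_\infty\backslash\SL_2(\Z)}\vartheta_{\fa L'}|_\mu\sigma ,
\]
where $\vartheta$ is the Jacobi theta series. This is the Hermitian form of B\"ocherer's formula \cite{Bo}, treated in \cite{T2}: both sides are orthogonal to Jacobi cusp forms and have the same singular terms. The differential operator turns it into a sum of Poincar\'e series $h_{L,\fa}$ of weight $\kappa$.

By the pullback formula \cite[\S4.3]{T1}, \cite{T2}, the sum $\sum_\fa(h_{L,\fa},f)$ equals $(\kappa-2)!\,(4\pi)^{1-\kappa}c\,A_{[f]^n_\mu}(L)$, with $c$ independent of $n$ and $L$. Writing $t_x=Q(x)/N\fa$, we obtain
\begin{equation}\label{eq:A}
c\,A_{[f]^n_\mu}(L)(u)=Q(u)^k\sum_{L'\supset L}a^*(L')\sum_\fa\sum_{0\ne x\in\fa L'}\frac{a_f(t_x)}{t_x^{\,s}}\,J\Bigl(\frac{|\langle u,x\rangle|^2}{Q(u)Q(x)}\Bigr).
\end{equation}
The case $L=\cO_K$ gives
\[
c\sim\frac{\cD(\theta_{\cO_K})}{\zeta(1-\mu)}\sim\frac{L(s,f)L(s,f\otimes\chi_K)}{\zeta(1-\mu)L(\mu-1,\chi_K)}.
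\]
Put $\mathbb L=\zeta(1-\mu)L(2-\mu,\chi_K)\zeta(3-\mu)$. The functional equation of $L(\,\cdot\,,\chi_K)$ yields
\begin{equation}\label{eq:c}
\mathbb L\,c\sim\pi^{\kappa-1}\Omega^+\Omega^-\cL(f).
\end{equation}

The Siegel Eisenstein series of degree three becomes integral after multiplication by $\mathbb L$ \cite[\S5]{T1}. So $\mathbb L\,h_{L,\fa}$ is integral for $n=2$, and (1) follows from \eqref{eq:hida} and \eqref{eq:c}.

For $n=2$, the argument of $J$ in \eqref{eq:A} is uniformly distributed on $[0,1]$ as $u$ runs over the sphere. Hence $c\,b^*(L)=a^*(L)\cD(\theta_L)\int_0^1J(t)\,dt$. Now (2) follows from \eqref{eq:prim}, \eqref{eq:c} and $\zeta(3-\mu)\sim\pi^{2-\mu}\zeta(\mu-2)$.
\end{proof}

\section{Non-vanishing modulo $\fp$}

Let $\Xi$ be the set of even primitive Dirichlet characters of conductor $M=3^m$ with $m\ge2$. These characters have $3$-power order. ``Almost all'' means all but finitely many.

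\subsection{Twisted critical values}

\begin{proposition}\label{prop:twist}
Let $0\le j\le w$. Then $\Lambda(j+1,\chi)$ is a unit for almost all $\chi\in\Xi$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the reduction of $\Phi^\epsilon$, where $\epsilon=(-1)^j$. Its values on integral polynomials lie in a finite field $\F_0$, which we take to contain the cube roots of unity. Let $3^c$ be the number of roots of unity of $3$-power order in $\F_0$, and put $N=3^{2c}$. For a primitive $3^c$-th root of unity $\zeta$ define
\[
\Psi_\zeta(x,y;P)=\sum_{b\bmod3^c}\zeta^b\,\Phi\bigl(x+\tfrac b{3^c},y+\tfrac b{3^c};P(z-\tfrac b{3^c})\bigr),\qquad[x;P]_\zeta=\Psi_\zeta(x,\infty;P(z-x)).
\]
If $\sigma\in\Gamma_0(N)$ has upper left entry $a$, then $T^{a^2b/3^c}\sigma T^{-b/3^c}\in\SL_2(\Z)$. Thus
\begin{equation}\label{eq:Psi}
\Psi_\zeta(\sigma x,\sigma y;P)=\Psi_{\zeta^{a^2}}(x,y;P|\sigma),\qquad[x+\tfrac b{3^c};P]_\zeta=\zeta^{-b}[x;P]_\zeta .
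\end{equation}
Suppose that $\Lambda(j+1,\chi)\equiv0$ for infinitely many $\chi\in\Xi$.

\emph{Step 1: taking traces, as in \cite{Wa}.} Take such a $\chi$ of conductor $M\ge N$, and an integer $u_0\equiv1\pmod{3^c}$. Multiply the sum in \eqref{eq:birch} by $\chi(u_0)$ and take the trace to $\F_0$. Only the terms with $u\equiv\pm u_0\pmod{M/3^c}$ survive, and the two signs contribute equally. We obtain
\begin{equation}\label{eq:s1}
[u_0/M;z^j]_\zeta=0,\qquad\zeta=\bar\chi(1+M/3^c).
\end{equation}
Passing to an infinite subset, we may assume that $\zeta$ and the class $M_0$ of $M$ modulo $p$ are fixed.

\emph{Step 2: passing to all denominators.} Let $y\in\Z[1/3]$. For large $M$ in our set, the matrix $\sigma=T^y\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)T^{-y}$ lies in $\Gamma_1(N)$. It fixes $y$ and sends $\infty$ to $x=(1+My)/M$. With $P=(z-x)^j$, equations \eqref{eq:s1} and \eqref{eq:Psi} give
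\[
0=\Psi_\zeta(y,\infty;P)-\Psi_\zeta(\sigma y,\sigma\infty;P)=\Psi_\zeta(y,\infty;P-P|\sigma).
\]
Here $P-P|\sigma\equiv(-M_0)^{-j}R_0(z-y)$, where $R_0=(1-M_0z)^j-(1+M_0z)^{w-j}$. The linear coefficient of $R_0$ is $-wM_0\ne0$. So $R_0\neq0$, and $[y;R_0]_\zeta=0$ for all $y\in\Z[1/3]$.

\emph{Step 3: changing the root of unity and the polynomial.} Let $\mathcal X$ be the set of elements of $\Z[1/3]$ with denominator at least $N$, and put $\Sigma=\{\zeta^{a^2}:3\nmid a\}$. We claim:
\begin{quote}
If $R\ne0$ vanishes to exact order $o$ at $z=0$, and $[y;R]_\zeta=0$ for all $y\in\mathcal X$, then $[x;z^i]_{\zeta'}=0$ for all $x\in\mathcal X$, $\zeta'\in\Sigma$ and $o\le i\le w$.
\end{quote}
Write $x=u/3^m$ in lowest terms. For $t$ prime to $3$, choose $\sigma\in\Gamma_0(N)$ with bottom row $(3^mt,\,3^{m-1}-tu)$. Its upper left entry $a$ satisfies $\zeta^{a^2}=\zeta'$ when $t$ lies in a suitable class modulo $3^c$. This leaves $t$ free modulo $p$.

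Choose $e>0$ with $3^e\equiv1\pmod{pt}$, and put $x'=x+(3^e-1)/(3t)$. Then $x'-x$ is divisible by $p$ and has denominator $3$. Also $j(\sigma,x)=3^{m-1}$ and $j(\sigma,x')=3^{m-1+e}$. So $\sigma x$ and $\sigma x'$ lie in $\mathcal X$ and are congruent modulo $p$. The hypothesis gives $\Psi_\zeta(\sigma x,\sigma x';R(z-\sigma x))=0$. By the first formula of \eqref{eq:Psi}, this says
\[
[x;R_t]_{\zeta'}=[x';R_t]_{\zeta'},\qquad R_t=(1+3tz)^wR\Bigl(\frac{3^{2-2m}z}{1+3tz}\Bigr).
\]
By the second formula, the right side is the left side times a primitive cube root of unity. Hence $[x;R_t]_{\zeta'}=0$.

The polynomials $z^wR_t(1/z)$, for $t\in\F_p$, are the translates of one polynomial of degree $w-o<p$. They span all polynomials of degree at most $w-o$. This proves the claim.

Applied to $R_0$, the claim gives $[x;z^w]_{\zeta'}=0$ for all $x\in\mathcal X$ and $\zeta'\in\Sigma$. For $x=u/3^m\in\mathcal X$, take $\sigma\in\Gamma_0(N)$ with bottom row $(3^m,-u)$. Then $\sigma x=\infty$, $\sigma\infty\in\mathcal X$, and $(z-\sigma\infty)^w|\sigma$ is a non-zero constant. So $[x;1]_\zeta=0$. Applying the claim to $R=1$, we get $[x;P]_{\zeta'}=0$ for all $P$.

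\emph{Step 4: all cusps equivalent to $\infty$.} Put $\eta=\zeta^{3^{c-1}}$ and
\[
\Psi(x,y;P)=3^{1-c}\sum_{\zeta'\in\Sigma}\Psi_{\zeta'}(x,y;P)=\sum_{b\bmod3}\eta^b\,\Phi\bigl(x+\tfrac b3,y+\tfrac b3;P(z-\tfrac b3)\bigr).
\]
This symbol is invariant under $\Gamma_0(N)$ and vanishes on $(x,\infty)$ for $x\in\mathcal X$.

Multiplication by $N$ identifies $\Gamma_0(N)\infty$ with the vertices of the Farey graph whose numerator is prime to $3$. These vertices span a connected subgraph, since the other vertices are pairwise non-adjacent and have connected links. Each edge of the subgraph comes from a $\Gamma_0(N)$-translate of a pair $(x,\infty)$, where $x$ has denominator $N$. So $\Psi(x,y;P)=0$ for all $x,y\in\Gamma_0(N)\infty$. By the symmetry $z\mapsto-z$, the same holds with $\eta^{-1}$ in place of $\eta$. Therefore
\begin{equation}\label{eq:inv}
\Phi\bigl(x+\tfrac13,y+\tfrac13;P(z-\tfrac13)\bigr)=\Phi(x,y;P)\qquad(x,y\in\Gamma_0(N)\infty).
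\end{equation}

\emph{Step 5: Ihara's argument.} Let $W$ be the dual of the space of polynomials of degree at most $w$ over $\F$. The formula $h(\gamma)=\Phi(x,\gamma x;\,\cdot\,)$ defines a homomorphism $\Gamma(p)\to W$. It is independent of $x$, so it kills unipotent elements. Its class in $\varinjlim_m\Hom(\Gamma(3^mp),W)$ is fixed by $\SL_2(\Z)$, and by $T^{1/3}$ because of \eqref{eq:inv}. These generate $\SL_2(\Z[1/3])$.

Let $\Gamma'$ be the conjugate of $\Gamma(p)$ by $\mathrm{diag}(1,3)$. The indices of $\Gamma(3^mp)$ in $\Gamma(p)$ and $\Gamma'$ are prime to $p$. Hence the class of $h$ is represented by a homomorphism on $\Gamma'$, which agrees with $h$ on $\Gamma(p)\cap\Gamma'$. The amalgam of $\Gamma(p)$ and $\Gamma'$ over their intersection is the principal congruence subgroup of level $p$ in $\SL_2(\Z[1/3])$ \cite[II.1.4]{Se}. Thus $h$ extends to this group. The extension kills unipotent elements, since each has a $3$-power power in $\Gamma(p)$. By Mennicke's theorem \cite{Me}, the group is generated by unipotent elements. So $h=0$.

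The class of $\Phi$ in $H^1(\SL_2(\Z),W)$ is therefore inflated from $\SL_2(\F_p)$. It is trivial on the Sylow $p$-subgroup generated by $T^1$, so it is zero. Thus $\Phi$ is a non-zero boundary symbol. As $w<p$, the boundary symbols form a line, with Hecke eigenvalues $1+t^{\kappa-1}$. This contradicts the irreducibility of $\bar\rho_f$.
\end{proof}

\subsection{Theta series}
For $\chi\in\Xi$ of conductor $M$ and a prime $\ell\equiv\pm1\pmod M$, consider the Eisenstein series
\[
g_{\chi,\ell}=\sum_{t\ge1}\Bigl(\sum_{e\mid t,\ \ell\nmid e}\chi(t/e)\bar\chi(e)\,e\Bigr)q^t\in M_2(\Gamma_0(\ell M^2)).
\]
Rankin's identity gives, for $\ell\ne p$,
\begin{equation}\label{eq:Rg}
\cR(g_{\chi,\ell})=\Lambda(s,\chi)\,\Lambda(s-1,\bar\chi)\,\bigl(1-a_f(\ell)\ell^{1-s}+\ell^{\kappa+1-2s}\bigr).
\end{equation}

\begin{proposition}\label{prop:theta}
For almost all $\chi\in\Xi$, there is a prime $\ell$ with $\ell\equiv\pm1\pmod M$, $\ell\equiv1\pmod p$ and $a_f(\ell)\not\equiv2$, such that
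\[
g_{\chi,\ell}\equiv\sum_Lc_L\theta_L,\qquad c_L\in\cO .
\]
Here the sum is finite, each $L$ is as in \eqref{eq:prim} with $N=\ell M^2$, and $\theta_L\in M_2(\Gamma_0(N))$.
\end{proposition}
\begin{proof}
For now let $\ell$ be any prime inert in $K$ with $\ell\equiv\pm1\pmod M$ and $\ell\equiv1\pmod p$. Fix a place of $\overline\Q$ above $\ell$, a primitive $M$-th root of unity $\zeta_M$, and a surjective homomorphism $\log:\F_{\ell^2}^\times\to\F_p$. Write $\cO_K=\Z[\beta]$.

\emph{Step 1: a function on supersingular curves.} Consider pairs $y=(E,\iota)$, where $E/\overline\F_\ell$ is supersingular and $\iota$ makes $E[M]$ a free $\cO_K/M$-module of rank one. Let $\Hom(x,y)$ be the group of homomorphisms that are $\cO_K$-linear on $M$-torsion. Define $n_\iota(P)\in\Z/M$ by the Weil pairing: $e_M(P,\iota(\beta)P)=\zeta_M^{n_\iota(P)}$. It is a unit exactly when $P$ generates $E[M]$ over $\cO_K$.

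Let $\fg(E,P)$ be the $12M$-th power of the Siegel unit, for $P$ of order $M$ \cite{KL}. It is a unit over $\Z[1/3]$ and depends only on $(E,\pm P)$. A supersingular curve has a model over $\F_{\ell^2}$ with Frobenius $-\ell$, so $\fg(E,P)\in\F_{\ell^2}^\times$. Put
\[
\phi(E,\iota)=\sum_{P\text{ generator}}\bar\chi(n_\iota(P))\log\fg(E,P)\in\F .
\]
We claim that for every $x=(E,\iota)$,
\begin{equation}\label{eq:lift}
\sum_y\frac{\phi(y)}{\#\Aut y}\sum_{b\in\Hom(x,y)}q^{\deg b}=\phi(x)\,g_{\chi,\ell}\quad\text{in }\F[[q]].
\end{equation}
For $t>0$, the coefficient of $q^t$ on the left is $\sum_C\sum_{\iota'}\phi(E/C,\iota')$. Here $C$ runs over subgroup schemes of order $t$, and $\iota'$ over the structures compatible with $b:E\to E/C$.

If $3\nmid t$, then $\iota'$ is unique and the sum is $T_t\phi(x)$. For a prime $t\nmid3\ell$, the product expansion of Siegel units gives
\[
\prod_C\fg(E/C,bP)=\pm\,\fg(E,P)^t\,\fg(E,tP).
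\]
Also $n_{\iota'}(bP)=t\,n_\iota(P)$ and $n_\iota(tP)=t^2n_\iota(P)$. Hence $T_t\phi=(t\bar\chi(t)+\chi(t))\phi$. For $t=\ell$, the map $b$ is the Frobenius, and $T_\ell\phi=\ell\bar\chi(\ell)\phi=\phi$. The Hecke relations now give \eqref{eq:lift} for exponents prime to $3$.

Suppose next that $b:E\to E'$ has degree divisible by $3$, allowing $b=0$. The image $W$ of $b(E[M])$ in $E'[M]/3$ is a proper subspace, stable under every compatible $\iota'$. The group
\[
\mathcal G=\{1+(M/3)Y:\ Y\in\End(E'[M]/3),\ YW=0\}
\]
acts by conjugation on the compatible $\iota'$, and $n_{g\iota'g^{-1}}(P)=\det g\cdot n_{\iota'}(g^{-1}P)$. For a generator $P$, the ratio $\bar\chi(n_{g\iota'g^{-1}}(P))/\bar\chi(n_{\iota'}(P))$ is a character of $\mathcal G$. Since $P\notin W$, we can take for $Y$ a projector of rank one with $YP=P$ and $YW=0$. The value of the character is then $\bar\chi(1-M/3)\ne1$. So the sum of $\phi(E',\iota')$ over each $\mathcal G$-orbit vanishes. This proves \eqref{eq:lift}.

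\emph{Step 2: Hermitian lattices.} Let $x_\fa$ be the reduction of $\C/\fa$, with its natural $\cO_K$-action. Then $L_y=\Hom(x_{\cO_K},y)$ is a lattice of rank two for the degree form. Up to a unit scalar, it is locally isometric to the order $\cO_K+M\cO_B$, where $\cO_B\supset\cO_K$ is a maximal order of the definite quaternion algebra of discriminant $\ell$. So it represents a unit at every prime, $D_K\det L_y=\ell M^2$, and its level divides $\ell M^2$. The lattices $\Hom(x_\fa,y)$ are its twists by the ideal classes. Summing \eqref{eq:lift} gives
\[
\sum_y\frac{\phi(y)}{\#\Aut y}\,\theta_{L_y}\equiv\Pi\,g_{\chi,\ell},\qquad\Pi=\sum_\fa\phi(x_\fa).
\]
It remains to choose $\ell$ with $\Pi\ne0$ and $a_f(\ell)\not\equiv2$.

\emph{Step 3: units.} Let $F_M=\Q(\zeta_M)^+$, and let $K_M$ be the ray class field of $K$ modulo $M$. The number $\Pi$ is the image under $\log$ of the elliptic unit
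\[
\varepsilon_\chi=\sum_\fa\sum_P\bar\chi(n(P))\otimes\fg(\C/\fa,P)\in\cO\otimes\cO_{K_M}[1/3]^\times.
\]
The cyclotomic unit $c_\chi=\sum_a\bar\chi(a)\otimes(2-\zeta_M^a-\zeta_M^{-a})$ lies in the same torsion-free module. Both belong to its $\chi$-eigenspace for $\mathrm{Gal}(K_M/K)$, which has rank one. By Kronecker's second limit formula, the regulator of $\varepsilon_\chi$ is $L'(0,\bar\chi)L(0,\bar\chi\chi_K)$, up to a unit of $\cO$. That of $c_\chi$ is $L'(0,\bar\chi)$, up to a unit. Hence $\varepsilon_\chi\sim L(0,\bar\chi\chi_K)\,c_\chi$.

By Washington's theorem \cite{Wa}, the $p$-parts of the class numbers of $KF_M$ and $F_M$ are bounded in $M$. By the relative class number formula, $L(0,\bar\chi\chi_K)$ is then a unit for almost all $\chi$. The index of the cyclotomic units of $F_M$ is its class number, and the part of this index belonging to imprimitive characters is the index for $F_{M/3}$. So $c_\chi$ is non-zero in $\F\otimes F_M^\times$ for almost all $\chi$. Fix a $\chi$ with both properties.

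\emph{Step 4: the choice of $\ell$.} Kummer theory attaches to $c_\chi$ a non-zero homomorphism $\xi:\mathrm{Gal}(\overline\Q/F_M(\zeta_p))\to\F$. We have $\Pi\ne0$ exactly when $\xi(\mathrm{Frob}_\ell)\ne0$.

Let $K_f\ni\zeta_p$ be the field cut out by $\bar\rho_f$ and the cyclotomic character modulo $p$. It is unramified outside $p$, so it is linearly disjoint from $KF_M$. The homomorphism $\xi$ remains non-zero on $\mathrm{Gal}(\overline\Q/KF_MK_f)$. Otherwise it would factor through $\mathrm{Gal}(KF_MK_f/F_M(\zeta_p))$. The direct factor $\mathrm{Gal}(F_M/\Q)$ of $\mathrm{Gal}(KF_MK_f/\Q)$ acts trivially on this group, whereas it acts on $\xi$ by $\chi^{\pm1}\not\equiv1$.

Since $\bar\rho_f$ is irreducible, its image on the normal subgroup $\mathrm{Gal}(\overline\Q/\Q(\zeta_p))$ is not unipotent. That image lies in $\SL_2$, so it contains an element of trace different from $2$. By disjointness there is $\sigma\in\mathrm{Gal}(\overline\Q/F_M(\zeta_p))$, non-trivial on $K$, with $\mathrm{Tr}\,\bar\rho_f(\sigma)\ne2$. After multiplying $\sigma$ by an element of $\mathrm{Gal}(\overline\Q/KF_MK_f)$, we may assume $\xi(\sigma)\ne0$. Chebotarev's theorem now supplies $\ell$.
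\end{proof}

\section{Main theorems}

Let $G_1,\dots,G_e$ represent the distinct systems of Hecke eigenvalues in $\mathcal S_n$. For an eigenform $F\in\mathcal A_n$, the depth of its congruence with $G_i$ is
\[
m_i=\inf_{T\in\mathbb T}v\bigl(\lambda_{G_i}(T)-\lambda_F(T)\bigr).
\]

\begin{theorem}\label{thm:A}
Let $r<n$, let $\mu>2n$ be even, and let $f\in\mathcal S_r$ be a Hecke cusp form with algebraic coefficients. Assume \eqref{eq:p}. Let $F$ be a multiple of $[f]^n_\mu$ with $v(F)=0$, and put $\delta=v([f]^{n-1}_\mu)-v([f]^n_\mu)$.
\begin{enumerate}
\item The maximum of $v(F-G)$ over $G\in\mathcal S_n(\cO)$ is $\delta$.
\item The map $T\mapsto\lambda_F(T)\bmod\fp^\delta$ factors through the cuspidal Hecke algebra.
\item We have $m_1+\dots+m_e\ge\delta$. In particular, if $\delta>0$, some Hecke cusp form has eigenvalues congruent to those of $[f]^n_\mu$.
\item Suppose that $\delta>0$ and that $c\in\cO$ times each eigenspace projector preserves $\mathcal S_n(\cO)$. Then $m_i\ge\delta-v(c)$ for some $i$.
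\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\mu\ge6$ be even, let $k\ge0$, and let $f\in S_{\mu+2k}(\SL_2(\Z))$ be a normalized eigenform. Assume \eqref{eq:pB}. Then the series $[f]^2_\mu$ of weight $\det^{\mu/2}\mathrm{Sym}^k\boxtimes\det^{\mu/2}\mathrm{Sym}^k$ satisfies
\[
v\bigl(\cL(f)\,[f]^2_\mu\bigr)=0 .
\]
Consequently Theorem \ref{thm:A} holds with $\delta=v(\cL(f))$. In particular, $\cL(f)[f]^2_\mu$ is congruent to a cusp form if and only if $\fp$ divides $\cL(f)$. In that case some Hecke cusp form on $\rU_{2,2}$, of level one and the same weight, has eigenvalues congruent to those of $[f]^2_\mu$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:sing}, $\delta=\vs(F)$. Singular coefficients of cusp forms vanish, so $v(F-G)\le\delta$ for every cusp form $G$. Proposition \ref{prop:lift} gives a $G$ for which equality holds. This proves (1). Fix such a $G$.

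If $T$ kills $\mathcal S_n$, then $\lambda_F(T)F=T(F-G)$, so $v(\lambda_F(T))\ge\delta$. This proves (2).

For any $T_1,\dots,T_e\in\mathbb T$, the operator $\prod_i(T_i-\lambda_{G_i}(T_i))$ kills $\mathcal S_n$. Applying (2) to it gives (3); compare \cite{BKK}.

For (4), note that $v(G)=0$. So the component $G'$ of $G$ in some eigenspace, say that of $G_i$, has $v(G')\le0$. The cusp form $(T-\lambda_F(T))G=(T-\lambda_F(T))(G-F)$ has valuation at least $\delta$. Its component $(\lambda_{G_i}(T)-\lambda_F(T))G'$ therefore has valuation at least $\delta-v(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:coef}(1) gives $v(\cL(f)[f]^2_\mu)\ge0$. For the opposite inequality, choose $\chi\in\Xi$ such that Proposition \ref{prop:theta} applies and both $\Lambda(s,\chi)$ and $\Lambda(s-1,\bar\chi)$ are units. By Proposition \ref{prop:twist}, only finitely many $\chi$ are excluded. Take $\ell$ and $c_L$ from Proposition \ref{prop:theta}. By Proposition \ref{prop:coef}(2), Lemma \ref{lem:R} and \eqref{eq:Rg},
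\[
u_N^{-1}\cL(f)\sum_Lc_L\,b^*(L)=\cR\Bigl(\sum_Lc_L\theta_L\Bigr)\equiv\cR(g_{\chi,\ell})\equiv\Lambda(s,\chi)\Lambda(s-1,\bar\chi)\bigl(2-a_f(\ell)\bigr)\not\equiv0 .
\]
By \eqref{eq:b}, $v(\cL(f)[f]^2_\mu)\le0$. Since $v(f)=0$, we get $\delta=v(\cL(f))$. Finally, \eqref{eq:pB} implies \eqref{eq:p} for $n=2$.
\end{proof}

\begin{remark}
Assume the hypotheses of \cite[Theorem 6.2]{T1}. Its proof shows that $\overline{\mathcal C_{2n,\mu}(f)}\,\overline A\,[f]^n_\mu$ differs from an integral form by a cusp form. So its singular coefficients are integral, and \eqref{eq:T} gives $\delta\ge\alpha$. The extra hypothesis in the second assertion of that theorem allows $c=1$ in Theorem \ref{thm:A}(4). Thus, for primes satisfying \eqref{eq:p}, both assertions follow from Theorem \ref{thm:A}. Takeda assumes $p>\mu+1$, and proves his unit condition on the archimedean constants only for $p>\mu+k_1+l_1-1$. All such primes not dividing $D_K$ satisfy \eqref{eq:p}.
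\end{remark}

\section{Examples}

Let $\Delta_\kappa$ be the normalized cusp form of level one and weight $\kappa\in\{12,22\}$. In (1) and (2) we take $K=\Q(\sqrt{-3})$ and use the values computed in \cite[\S7]{T1}.

\medskip\noindent
\textbf{(1)} $\mu=8$, $k=7$, $f=\Delta_{22}$, $p=41$.
Here
\[
\cL(f)\sim\mathcal C_{4,8}(\Delta_{22})=-\frac{2^{24}\cdot41}{3^{15}\cdot5\cdot19}.
\]
Theorem \ref{thm:B} shows that $41\,[\Delta_{22}]^2_8$ is primitive and is congruent to a cusp form modulo $41$, but not modulo $41^2$. No Fourier coefficient has to be computed.

\medskip\noindent
\textbf{(2)} $\mu=12$, $n=3$, $\bk=\bl=0$, $f=\Delta_{12}$, $p=809$.
In \cite{T1} the eigenform congruent to $[\Delta_{12}]^3_{12}$ is not shown to be cuspidal. The prime $809$ divides $\mathcal C_{6,12}(\Delta_{12})$ exactly once, through the factor $L(-8,\chi_K)=1618/27$. So $\cL(f)$ is a unit, and $v([\Delta_{12}]^2_{12})=0$. The coefficient of $[\Delta_{12}]^3_{12}$ computed in \cite{T1} has valuation $-1$. Hence $\delta\ge1$, and Theorem \ref{thm:A} gives a congruent Hecke \emph{cusp} form on $\rU_{3,3}$.

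\medskip\noindent
\textbf{(3)} $\mu=14$, $n=2$, $p=691$.
Here $p$ divides $\zeta(3-\mu)$. Let $K$ be any imaginary quadratic field with $691\nmid D_K$. Let $f$ be any eigenform of weight $14+2k\le688$ with $\bar\rho_f$ irreducible. By Theorem \ref{thm:B}, the eigenvalues of $[f]^2_{14}$ are congruent to those of a Hecke cusp form modulo a prime above $\fp$.

\end{document}
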